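\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\CPI}{C_{\mathsf{PI}}}
\newcommand{\CLSI}{C_{\mathsf{LSI}}}
\newcommand{\good}{\widehat\Theta_{\delta}}
\newcommand{\mugood}{\mu|_{\good}}
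\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\deq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}

\title{Sampling from Constrained Gibbs Measures: Dimension-Free Log-Sobolev Inequalities and the Optimal Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gibbs distributions on the non-negative orthant at inverse temperature $n$, whose mode has $d_0$ regular coordinates and $d_1$ non-regular coordinates on the boundary. Wang, Chen and Chewi obtained concentration and a local Poincar\'e inequality for $n\gg d_0d_1$, and conjectured that $n\gg d_0+d_1$ suffices. We prove their conjecture and show that the correct threshold is lower. On their neighborhood of the mode, a log-Sobolev inequality holds with an asymptotically sharp, dimension-free constant once $n\gg\log^2 d_1$, with no assumption of log-concavity. In the log-concave case, the distribution concentrates near the mode once $n\gg d_0+\sqrt{d_1}$, and this order cannot be improved. We extend these results to random posteriors and apply them to a Poisson linear model in which the number of parameters may be nearly the square of the sample size.
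\end{abstract}

\section{Introduction}

We study how to sample from a low-temperature Gibbs distribution on $\Theta\deq[0,\infty)^d$, with density
\begin{equation}\label{eq:mu}
\mu(\theta)\propto\pi(\theta)\exp\{n\ell(\theta)\}\,\one_\Theta(\theta)\,.
\end{equation}
The right-hand side is assumed to be integrable. In Bayesian inference, $\pi$ is a prior, $\ell$ is an averaged log-likelihood, and $n$ is the sample size. The question is how large $n$ must be, in terms of the dimension, for sampling to be tractable once the maximizer $\hat\theta$ of $\ell$ has been located.

\paragraph{Non-regular models.}
When $\hat\theta$ lies on the boundary, two scales coexist. The $d_0$ regular coordinates are held in place by the curvature of $\ell$ and fluctuate at scale $n^{-1/2}$. The $d_1$ non-regular coordinates are pushed against the boundary by the gradient of $\ell$ and fluctuate at scale $n^{-1}$. In the latter directions $\ell$ need not be concave at all, so the theory of strongly log-concave sampling does not apply.

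\paragraph{Pre-asymptotic guarantees via functional inequalities.}
Wang, Chen and Chewi~\cite{WCC26} restrict $\mu$ to a ``good set'' $\good$. It is the product of a ball of radius $\delta_0\sqrt{d_0/n}$ and a cube of side $\delta_1/n$, where $\delta_1$ is logarithmic in $d_1$. Suppose that $\ell$ has curvature at least $C_{S_0}$ in the regular part, slope at most $-C_{S_1}$ in the non-regular part, and Hessian norm at most $s_2$. For a slowly varying prior, their main result~\cite[Theorem 3.4]{WCC26} bounds the Poincar\'e constant by
\begin{equation}\label{eq:old}
\CPI(\mugood)\lesssim\Bigl(\frac1{nC_{S_0}}\vee\frac1{n^2C_{S_1}^2}\Bigr)\exp\Bigl\{2s_2\Bigl(\delta_0\delta_1\sqrt{\frac{d_0d_1}{n}}+\frac{\delta_1^2d_1}{n}\Bigr)\Bigr\}\,.
\end{equation}
The exponential factor stays bounded only when $n\gtrsim d_0d_1$. Their concentration theorem for log-concave $\mu$~\cite[Theorem 3.8]{WCC26} requires $n\gg d_0d_1\log^2(d/\eps)$. They conjecture that $d_0d_1$ can be replaced by $d_0+d_1$.

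\paragraph{Our contributions.}
First, we remove the exponential factor from~\eqref{eq:old} and strengthen the conclusion to a log-Sobolev inequality. That factor measures the oscillation of the interaction between coordinates, which does grow with the dimension. We use only the operator norm of its Hessian. Confinement to an interval of length $\delta_1/n$ acts like curvature of order $n^2/\delta_1^2$, and this absorbs non-convexity of order $n$ in any number of directions at once.

Second, we show that a log-concave $\mu$ concentrates on a good set for $n\gg d_0+\sqrt{d_1}$, with no logarithmic factor in the dimension, and we give a matching counterexample. Together, the two results prove the conjecture and go beyond it.

Two limitations of~\cite{WCC26} remain. The mode must be known approximately, and for non-log-concave $\mu$ the mass far from the mode must be controlled separately. Free energy barriers~\cite{BMNW23} show that local assumptions cannot guarantee mixing from an arbitrary starting point.

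\subsection{Related works}

\paragraph{Non-regular posteriors.}
Bochkina and Green~\cite{BG14} identified the limit of boundary posteriors in fixed dimension. Katsevich~\cite{Kat25} treats one non-regular direction when $n\gg d^2$. For interior modes, Nickl and Wang~\cite{NW24} derive sampling guarantees from local strong log-concavity. The closest work is~\cite{WCC26}, whose setting and good set we adopt. We know of no earlier improvement of its condition $n\gg d_0d_1$.

\paragraph{Functional inequalities for spin systems.}
Our proof combines two established ideas. Applying one-dimensional inequalities to the diagonal terms of Bochner's formula goes back to Helffer~\cite{Hel98} and Ledoux~\cite{Led01}; Bonnefont and Joulin~\cite{BJ23} give related inequalities on convex bodies. The passage from covariance to entropy uses the Gaussian decomposition of Bauerschmidt and Bodineau~\cite{BB19} and the entropic stability argument of Chen and Eldan~\cite{CE22}. On the discrete cube, a Hessian of small operator norm is known to give a spectral gap~\cite{AJKPV24}. The criterion of Otto and Reznikoff~\cite{OR07} depends on the absolute values of the interactions, which can cost a power of $d_1$ under our assumptions.

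\paragraph{Log-concave measures.}
The recent resolution of the Kannan--Lov\'asz--Simonovits conjecture (see~\cite{BKL26,BK26}) and its log-Sobolev analogue~\cite{OAI26} reduce both inequalities, for log-concave measures and up to universal factors, to estimates on linear functions. We do not use these results. They do not supply those estimates for~\eqref{eq:mu}, and our inequality allows $\mugood$ to be non-log-concave.

\subsection{Notation}

We identify measures with their densities, and $\mu|_D$ is $\mu$ conditioned on $D$. Given a partition $[d]=S_0\sqcup S_1$, we write $\theta=(x,y)$ with $x=\theta_{S_0}$ and $y=\theta_{S_1}$, and we set $d_i\deq|S_i|\ge1$. The symbol $B_2(\theta,R)$ denotes a closed Euclidean ball. Derivatives at the boundary are one-sided, and $\norm{\mu-\nu}_{\rm TV}\deq\sup_E|\mu(E)-\nu(E)|$. We write $a\lesssim b$ when $a\le Cb$ for a universal constant $C$, and $n\gg b$ when $n\ge Cb$ for a large enough constant $C$. In informal discussion, $C$ may depend on $C_{S_0}$, $C_{S_1}$ and $s_2$.

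\subsection{Main results}

The first result is stated formally as Theorem~\ref{thm:main}.

\begin{inftheorem}
Let $\pi$ be a log-concave product measure. Suppose that $-\nabla^2_{S_0}\ell\succeq C_{S_0}I$ and $\norm{\nabla^2\ell}_{\rm op}\le s_2$ on $\good$. If $\gamma\deq s_2\delta_1/\sqrt{nC_{S_0}}<1$, then
\[
\CPI(\mugood)\le\CLSI(\mugood)\le\frac{1}{(1-\gamma)^2\,nC_{S_0}}\,.
\]
\end{inftheorem}

The bound involves none of $d_0$, $d_1$ and $\delta_0$. For comparison, when $\delta_0^2C_{S_0}\ge1$, the exponential factor in~\eqref{eq:old} is at least $\exp(2\gamma\sqrt{d_0d_1})$. The second result combines Theorems~\ref{thm:conc} and~\ref{thm:sharp}.

\begin{inftheorem}
Suppose that the same bounds hold on a threefold enlargement of $\good$, that $\mu$ is log-concave, that $\partial_j\ell(\hat\theta)\le-C_{S_1}$ for $j\in S_1$, and that the prior varies slowly. If
\[
n\gg\frac{s_2^2}{C_{S_0}C_{S_1}^2}\,\Bigl(d_0+\sqrt{d_1}+\log^2\frac1\eps\Bigr)\,,
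\]
then, for explicit radii, $\mu(\good)\ge1-\eps$ and $\CLSI(\mugood)\le2/(nC_{S_0})$. When $n$ is a small multiple of $d_0+\sqrt{d_1}$, a non-regular coordinate can instead stay at distance one from the boundary.
\end{inftheorem}

We also show that the non-regular coordinates become independent in total variation at nearly the same sample size (Corollary~\ref{cor:product}). For random $\ell$, Theorem~\ref{thm:random} gives both conclusions when $n\gg d_0+\sqrt{d_1}\log d_1$.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:det} treats deterministic $\ell$, Section~\ref{sec:random} treats random $\ell$, and Section~\ref{sec:app} contains the application. The proofs of concentration and the verification of the example are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
Write $\Ent_\nu g\deq\E_\nu[g\log g]-\E_\nu g\log\E_\nu g$. The constants $\CPI(\nu)$ and $\CLSI(\nu)$ are the smallest ones for which every bounded $C^1$ function $f$ satisfies
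\[
\Var_\nu f\le\CPI(\nu)\E_\nu\norm{\nabla f}_2^2\,,\qquad \Ent_\nu f^2\le2\,\CLSI(\nu)\E_\nu\norm{\nabla f}_2^2\,.
\]
\end{definition}

Applying a log-Sobolev inequality to $1+tf$ and letting $t\to0$ gives the Poincar\'e inequality with the same quadratic form. In particular, $\CPI\le\CLSI$.

\begin{lemma}[Bakry--\'Emery criterion~\cite{BGL14,BL00}]\label{lem:BE}
Let $\nu\propto e^{-V}$ on a convex set, where $\nabla^2V\succeq M$ for a constant matrix $M\succ0$. Then $\Ent_\nu f^2\le2\E_\nu\langle\nabla f,M^{-1}\nabla f\rangle$.
\end{lemma}

\begin{lemma}[Dilation inequality~\cite{LS93}; see also~\cite{Fra09}]\label{lem:dilation}
Let $\nu$ be a log-concave probability measure and let $Q$ be a convex set that is symmetric about a point. For $t\ge1$, the dilate $Q_t$ of $Q$ by the factor $t$ about that point satisfies $\nu(Q_t^{\mathsf c})\le\nu(Q^{\mathsf c})^{(t+1)/2}$.
\end{lemma}

\begin{lemma}[Harris inequality~\cite{Har60}]\label{lem:harris}
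Let $q$ be a product probability measure on $[0,\infty)^m$. If $\phi$ is bounded and non-decreasing in each coordinate, and $g$ is bounded and non-increasing in each coordinate, then $\E_q[\phi g]\le\E_q\phi\,\E_qg$.
\end{lemma}

\begin{lemma}[Stability of the spectral gap~{\cite[Section 5]{Mil09}}]\label{lem:milman}
If $\nu,\nu'$ are log-concave probability densities on $\R^d$ and $\norm{\nu-\nu'}_{\rm TV}\le1/2$, then $\CPI(\nu)\lesssim\CPI(\nu')$.
\end{lemma}

\section{Sampling from low-temperature Gibbs distributions}\label{sec:det}

\subsection{Assumptions}

The first two assumptions are in force throughout this section.

\begin{assumption}[Prior]\label{ass:prior}
We have $\pi=\bigotimes_{j\in[d]}\pi_j$, where each $\pi_j$ is log-concave and possibly improper.
\end{assumption}

\begin{assumption}[Mode]\label{ass:mode}
The point $\hat\theta=(\hat x,0)$ is a local maximizer of $\ell$ over $\Theta$.
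\end{assumption}

Unlike~\cite{WCC26}, we allow coordinates of $\hat x$ to be small or zero. An active constraint with vanishing gradient can therefore be placed in $S_0$. This is useful for correctly specified models whose score has mean zero.

\begin{definition}[Good set]
For $\delta=(\delta_0,\delta_1)$, let
\[
\good\deq\Bigl\{(x,y)\in\Theta:\ \norm{x-\hat x}_2\le\delta_0\sqrt{\frac{d_0}{n}}\,,\ \norm{y}_\infty\le\frac{\delta_1}{n}\Bigr\}\,.
\]
We always assume that $\mu(\good)>0$.
\end{definition}

\begin{assumption}[Curvature on a set $D$]\label{ass:curv}
On $D$, the function $\ell$ is $C^2$ and satisfies $-\nabla_{S_0}^2\ell\succeq C_{S_0}I\succ0$ and $\norm{\nabla^2\ell}_{\rm op}\le s_2$. In particular, $C_{S_0}\le s_2$.
\end{assumption}

The last two assumptions are used for concentration.

\begin{assumption}[Negative gradient]\label{ass:slope}
For all $j\in S_1$, we have $\partial_j\ell(\hat\theta)\le-C_{S_1}<0$.
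\end{assumption}

\begin{assumption}[Slowly varying prior]\label{ass:lip}
Each $\log\pi_j$ is $L_\pi$-Lipschitz on $[0,\infty)$, where $L_\pi\le\sqrt{nC_{S_0}}$.
\end{assumption}

Our bounds are expressed through the two quantities
\[
\gamma\deq\frac{s_2\delta_1}{\sqrt{nC_{S_0}}}\,,\qquad\Gamma\deq\frac{s_2^2}{C_{S_0}C_{S_1}^2}\,.
\]

\subsection{Curvature from confinement}

The following lemma adds to the Hessian a diagonal term that comes from the walls of the cube. Its proof follows the method of~\cite{Hel98,Led01}.

\begin{lemma}[Poincar\'e inequality on a cylinder]\label{lem:bochner}
Let $\Omega=K\times\prod_{j\in S_1}I_j$. Here $K\subset\R^{d_0}$ is a convex body with smooth boundary (this factor may be absent), and the $I_j$ are compact intervals of length at most $r$. Let $V$ be smooth near $\Omega$, and let $\nu\propto e^{-V}\one_\Omega$. Suppose that a constant matrix $M\succ0$ satisfies
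\begin{equation}\label{eq:matrix}
\nabla^2V+\sum_{j\in S_1}\Bigl(\frac9{r^2}+\frac{(\partial_jV)^2}{4}-\frac{\partial_j^2V}{2}\Bigr)e_je_j^\T\succeq M\qquad\text{on }\Omega\,.
\end{equation}
Then $\Var_\nu f\le\E_\nu\langle\nabla f,M^{-1}\nabla f\rangle$ for all $f\in C^1(\Omega)$.
\end{lemma}

\begin{proof}
Let $L\deq\Delta-\langle\nabla V,\nabla\rangle$. Products of Neumann eigenfunctions of the Laplacians of $K$ and of the $I_j$ form an eigenbasis for the Neumann Laplacian of $\Omega$. Let $\mathcal E$ be their linear span. Its elements are smooth up to the boundary and have zero normal derivative on every face.

\paragraph{Bochner's formula.}
For $\varphi\in\mathcal E$,
\[
\tfrac12L\norm{\nabla\varphi}_2^2=\norm{\nabla^2\varphi}_{\rm F}^2+\langle\nabla\varphi,\nabla^2V\,\nabla\varphi\rangle+\langle\nabla\varphi,\nabla L\varphi\rangle\,.
\]
On a face with outer normal $\mathbf n$, the vector $\nabla\varphi$ is tangent. Differentiating $\langle\nabla\varphi,\mathbf n\rangle=0$ along it gives $\langle\nabla^2\varphi\,\nabla\varphi,\mathbf n\rangle=-\langle\nabla\varphi,(D\mathbf n)\nabla\varphi\rangle$, which is non-positive by convexity. By the divergence theorem, the left-hand side of Bochner's formula therefore has non-positive $\nu$-integral. The last term integrates to $-\E_\nu(L\varphi)^2$. Hence
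\begin{equation}\label{eq:reilly}
\E_\nu(L\varphi)^2\ge\sum_{j\in S_1}\E_\nu(\partial_j^2\varphi)^2+\E_\nu\langle\nabla\varphi,\nabla^2V\,\nabla\varphi\rangle\,.
\end{equation}

\paragraph{The one-dimensional estimate.}
Fix $j\in S_1$ and freeze the other coordinates. By the Neumann condition, $g\deq\partial_j\varphi$ vanishes at both ends of $I_j$. So does $w\deq ge^{-V/2}$. Integration by parts gives
\[
\int_{I_j}(g')^2e^{-V}=\int_{I_j}\Bigl(w'+\frac{V'w}2\Bigr)^2=\int_{I_j}(w')^2+\int_{I_j}\Bigl(\frac{(V')^2}4-\frac{V''}2\Bigr)w^2\,.
\]
Wirtinger's inequality, with its constant rounded down, gives $\int(w')^2\ge9r^{-2}\int w^2$. Integrating over the other coordinates and using~\eqref{eq:reilly} and~\eqref{eq:matrix}, we obtain
\begin{equation}\label{eq:gamma2}
\E_\nu(L\varphi)^2\ge\E_\nu\langle\nabla\varphi,M\nabla\varphi\rangle\,.
\end{equation}

\paragraph{Duality.}
Assume that $\E_\nu f=0$. By the Lax--Milgram theorem, there is $\varphi\in H^1(\Omega)$ with $\E_\nu\langle\nabla\varphi,\nabla\zeta\rangle=\E_\nu[f\zeta]$ for all $\zeta\in H^1(\Omega)$. Replacing $\zeta$ by $\zeta e^V$ shows that $\varphi$ lies in the domain of the Neumann Laplacian, with $-\Delta\varphi=f-\langle\nabla V,\nabla\varphi\rangle\in L^2$. The partial sums $\varphi_m\in\mathcal E$ of its eigenfunction expansion satisfy $\nabla\varphi_m\to\nabla\varphi$ and $\Delta\varphi_m\to\Delta\varphi$ in $L^2$. Thus $L\varphi_m\to-f$, and~\eqref{eq:gamma2} yields $\E_\nu\langle\nabla\varphi,M\nabla\varphi\rangle\le\E_\nu f^2$. Taking $\zeta=f$ and applying the Cauchy--Schwarz inequality,
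\[
\E_\nu f^2=\E_\nu\langle\nabla\varphi,\nabla f\rangle\le(\E_\nu f^2)^{1/2}\,\bigl(\E_\nu\langle\nabla f,M^{-1}\nabla f\rangle\bigr)^{1/2}\,.\qedhere
\]
\end{proof}

If we discard the non-negative term $(\partial_jV)^2/4$, condition~\eqref{eq:matrix} is unchanged when a linear function is added to $V$. The next lemma turns this uniformity into a bound on entropy. It is a one-step form of the arguments of~\cite{BB19,CE22}.

\begin{lemma}[From covariance to entropy]\label{lem:entropy}
Let $\nu$ be a compactly supported probability measure, and let $T,\chi>0$ satisfy $\chi T<1$. For $h\in\R^{d_1}$, let $\nu_h\propto e^{\langle h,y\rangle-T\norm y_2^2/2}\,\nu$. Suppose that $\Cov_{\nu_h}(y)\preceq\chi I$ for all $h$. Then there is a probability measure $P$ such that $\nu=\int\nu_h\,P(dh)$ and, for all bounded $f$,
\[
\Ent_\nu f^2\le\frac1{1-\chi T}\int\Ent_{\nu_h}f^2\,P(dh)\,.
\]
\end{lemma}

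\begin{proof}
Draw $(x,y)\sim\nu$ and set $h=Ty+\sqrt T Z$, where $Z$ is an independent standard Gaussian vector. The conditional law of $(x,y)$ given $h$ is $\nu_h$. The law of $h$ is
\[
P(h)\propto\exp\Bigl\{-\frac{\norm h_2^2}{2T}+\Lambda(h)\Bigr\}\,,\qquad\Lambda(h)\deq\log\E_\nu e^{\langle h,y\rangle-T\norm y_2^2/2}\,.
\]
Since $\nabla^2\Lambda(h)=\Cov_{\nu_h}(y)\preceq\chi I$, the measure $P$ is $(T^{-1}-\chi)$-strongly log-concave.

We may assume that $\E_\nu f^2>0$. Let $G(h)\deq\E_{\nu_h}f^2$ and $\tilde\nu_h\deq f^2\nu_h/G(h)$. Then $\nabla G=G\,v$, where $v\deq\E_{\tilde\nu_h}y-\E_{\nu_h}y$. Taylor's formula for $\Lambda$ gives $\log\E_{\nu_h}e^{\langle w,y-\E_{\nu_h}y\rangle}\le\chi\norm w_2^2/2$ for every $w$. The Donsker--Varadhan inequality with $w=v/\chi$ then gives $\norm v_2^2\le2\chi\,\KL(\tilde\nu_h\,\|\,\nu_h)$. Equivalently, $\norm{\nabla G}_2^2/G\le2\chi\Ent_{\nu_h}f^2$. Applying Lemma~\ref{lem:BE} to $P$ and $\sqrt G$,
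\[
\Ent_PG\le\frac{1}{2(T^{-1}-\chi)}\E_P\frac{\norm{\nabla G}_2^2}{G}\le\frac{\chi T}{1-\chi T}\int\Ent_{\nu_h}f^2\,P(dh)\,.
\]
The claim follows from the identity $\Ent_\nu f^2=\int\Ent_{\nu_h}f^2\,P(dh)+\Ent_PG$.
\end{proof}

\subsection{Main result}

\begin{theorem}[Log-Sobolev inequality for the constrained Gibbs measure]\label{thm:main}
Suppose that Assumption~\ref{ass:curv} holds on $\good$. Let $\nu\deq\mugood$ and $f\in C^1(\good)$.
\begin{enumerate}
\item[(a)] If $\gamma<1$, then
\[
\CPI(\nu)\le\CLSI(\nu)\le\frac{1}{(1-\gamma)^2\,nC_{S_0}}\,.
\]
\item[(b)] If $\gamma\le1/2$, then
\[
\Ent_\nu f^2\le2\E_\nu\Bigl[\frac4{nC_{S_0}}\,\norm{\nabla_xf}_2^2+\frac{\delta_1^2}{n^2}\,\norm{\nabla_yf}_2^2\Bigr]\,.
\]
\item[(c)] Let $\gamma$ be arbitrary. If $n\ge160\,\Gamma$ and $\partial_j\log\mu\le-nC_{S_1}/2$ almost everywhere on $\good$ for all $j\in S_1$, then
\[
\Var_\nu f\le\E_\nu\Bigl[\frac2{nC_{S_0}}\,\norm{\nabla_xf}_2^2+\frac{32}{n^2C_{S_1}^2}\,\norm{\nabla_yf}_2^2\Bigr]\,.
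\]
\end{enumerate}
\end{theorem}

The leading constant in (a) is sharp. To see this, take a flat prior and $\ell=-C_{S_0}\norm{x-\hat x}_2^2/2-C_{S_1}\sum_jy_j$, with $\hat x$ far from the boundary. As $\delta_0$ grows, the variance of a regular coordinate approaches $1/(nC_{S_0})$. Part (c) retains both scales in~\eqref{eq:old}, with no exponential factor.

\begin{proof}
Set $U\deq-n\ell$, $W\deq-\log\pi$, and
\[
\alpha\deq nC_{S_0}\,,\qquad k\deq\frac{ns_2^2}{C_{S_0}}\,,\qquad r\deq\frac{\delta_1}n\,.
\]
Then $\alpha\le ns_2\le k$ and $kr^2=\gamma^2$.

\paragraph{Reduction to the smooth case.}
The support of each $\pi_j$ is an interval. Hence $\nu$ is supported on the product of a convex body and intervals of length at most $r$, and $W$ is finite in the interior of this product. Exhaust the interior by compact cylinders of the kind in Lemma~\ref{lem:bochner}. On each of them, convolve $U$ and $W$ with a narrow product mollifier. This preserves the bounds on $\nabla^2U$, the slope bound in (c), and the fact that $W$ is a sum of convex functions of one variable. With sufficiently narrow mollifiers, the resulting measures converge to $\nu$ in total variation. Each inequality passes to the limit for fixed $f$, so we may work in the setting of Lemma~\ref{lem:bochner}.

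\paragraph{Hessian bounds.}
Let $\Pi_0,\Pi_1$ be the coordinate projections onto $S_0,S_1$, and fix $\tau\in(0,1)$. For $v=(v_0,v_1)$,
\begin{align}
\langle v,\nabla^2U\,v\rangle&\ge\alpha\norm{v_0}_2^2-2ns_2\norm{v_0}_2\norm{v_1}_2-ns_2\norm{v_1}_2^2\notag\\
&\ge(1-\tau)\,\alpha\norm{v_0}_2^2-\frac{2k}\tau\,\norm{v_1}_2^2\,.\label{eq:young}
\end{align}
For $T\ge0$ and $h\in\R^{d_1}$, let $V_h\deq U+W+T\norm y_2^2/2-\langle h,y\rangle$. The matrix $\nabla^2W$ is diagonal and non-negative, and $\partial_j^2U\le k$. Therefore the left-hand side of~\eqref{eq:matrix}, evaluated for $V_h$, is at least
\begin{equation}\label{eq:lower}
(1-\tau)\,\alpha\,\Pi_0+\sum_{j\in S_1}\Bigl(\frac9{r^2}+\frac{(\partial_jV_h)^2}4+\frac T2-\frac{5k}{2\tau}\Bigr)e_je_j^\T\,.
\end{equation}

\paragraph{Proof of (c).}
Take $T=0$, $h=0$ and $\tau=1/2$, and let $\lambda\deq nC_{S_1}/2$. The condition $n\ge160\,\Gamma$ says that $5k\le\lambda^2/8$. Thus~\eqref{eq:lower} is at least $(\alpha/2)\,\Pi_0+(\lambda^2/8)\,\Pi_1$, and Lemma~\ref{lem:bochner} gives (c).

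\paragraph{Proof of (a) and (b).}
Suppose that $5k/\tau\le T<9/r^2$. By~\eqref{eq:lower} and Lemma~\ref{lem:bochner}, applied to linear functions of $y$, we have $\Cov_{\nu_h}(y)\preceq(r^2/9)\,I$ for every $h$. By~\eqref{eq:young}, we also have $\nabla^2V_h\succeq(1-\tau)\,\alpha\,\Pi_0+(3T/5)\,\Pi_1$. Now apply Lemma~\ref{lem:entropy}, and then Lemma~\ref{lem:BE} to each $\nu_h$:
\begin{equation}\label{eq:master}
\Ent_\nu f^2\le\frac{2}{1-Tr^2/9}\,\E_\nu\Bigl[\frac{\norm{\nabla_xf}_2^2}{(1-\tau)\,\alpha}+\frac{5}{3T}\,\norm{\nabla_yf}_2^2\Bigr]\,.
\end{equation}
For (a), take $\tau=\gamma$ and $T=5k/\gamma$. Then $Tr^2/9=5\gamma/9\le\gamma<1$ and $5/(3T)\le1/\alpha$, which gives the claim. For (b), take $\tau=1/2$ and $T=4/r^2$. This choice is allowed because $10kr^2=10\gamma^2\le4$. The coefficients in~\eqref{eq:master} become $2\cdot18/(5\alpha)$ and $2\cdot3r^2/4$.
\end{proof}

The proof of~\eqref{eq:old} compares $\mugood$ with a product measure whose exponential rates are read off at the mode. If we average the rates instead, we obtain an approximation in total variation. The argument is in the spirit of the mean-field bounds of~\cite{LMY24}.

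\begin{corollary}[Independence of the non-regular coordinates]\label{cor:product}
In the setting of Theorem~\ref{thm:main}(b), let $\nu_{S_0}$ be the law of $x$ under $\nu$. For $j\in S_1$, let $\lambda_j\deq-n\E_\nu\partial_j\ell$ and $q_j(t)\propto\pi_j(t)\,e^{-\lambda_jt}\,\one_{[0,\delta_1/n]}(t)$. Then
\[
\Bigl\lVert\nu-\nu_{S_0}\otimes\bigotimes_{j\in S_1}q_j\Bigr\rVert_{\rm TV}\le\frac{s_2\delta_1}{3}\sqrt{\frac{d_0\wedge d_1}{nC_{S_0}}}+\frac{s_2\delta_1^2\sqrt{d_1}}{6n}\,.
\]
\end{corollary}

\begin{proof}
Let $q\deq\bigotimes_jq_j$ and $r\deq\delta_1/n$. The potential of $q$ is separable and convex, so Lemma~\ref{lem:bochner} and the approximation above give $\CPI(q)\le r^2/9$. For $p\deq\nu(\cdot\mid x)$, Le Cam's inequality yields
\[
\norm{p-q}_{\rm TV}^2\le1-\Bigl(\int\sqrt{pq}\Bigr)^2=\Var_q\sqrt{p/q}\le\frac{r^2}{36}\sum_{j\in S_1}\E_p(n\,\partial_j\ell+\lambda_j)^2\,.
\]
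After averaging over $x$, the square of the distance in the statement is at most $(\delta_1^2/36)\sum_{j\in S_1}\Var_\nu(\partial_j\ell)$. Apply the Poincar\'e form of Theorem~\ref{thm:main}(b) to each $\partial_j\ell$. The bounds $\norm{\nabla^2_{S_0,S_1}\ell}_{\rm F}^2\le(d_0\wedge d_1)\,s_2^2$ and $\norm{\nabla^2_{S_1}\ell}_{\rm F}^2\le d_1s_2^2$ finish the proof.
\end{proof}

\subsection{Concentration on the good set}

Fix $\eps\in(0,1)$, let $u\deq\log(6/\eps)$, and choose the radii
\begin{equation}\label{eq:radii}
\delta_0\deq\frac1{\sqrt{C_{S_0}}}\Bigl(2+\sqrt{\frac{2u}{d_0}}+\frac{2\sqrt\Gamma\,(3\sqrt{d_1}+2u)}{\sqrt{nd_0}}\Bigr)\,,\qquad\delta_1\deq\frac{2\log(6d_1/\eps)}{C_{S_1}}\,.
\end{equation}
The last term in $\delta_0$ accounts for the displacement of the regular coordinates by the non-regular ones.

We call a convex body $D\subseteq\Theta$ \emph{admissible} if, whenever it contains $(x,y)$, it also contains $(\hat x,y)$ and every $(x,y')$ with $0\le y'\le y$ coordinatewise. Good sets and the sets $\Theta\cap B_2(\hat\theta,R)$ are admissible. The next two theorems are proved in Appendix~\ref{app:conc}.

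\begin{theorem}[Concentration]\label{thm:conc}
Adopt Assumptions~\ref{ass:slope} and~\ref{ass:lip}, choose $\delta$ as in~\eqref{eq:radii}, and suppose that
\begin{equation}\label{eq:n}
n\ge500\,\Gamma\,\bigl(d_0+\sqrt{d_1}+u^2\bigr)\,.
\end{equation}
Then $\gamma\le1/5$, and the following statements hold.
\begin{enumerate}
\item[(a)] If $\mu$ is log-concave and Assumption~\ref{ass:curv} holds on $\widehat\Theta_{3\delta}$, then $\mu(\Theta\setminus\good)\le\eps$.
\item[(b)] Let $\mu$ be arbitrary. If Assumption~\ref{ass:curv} holds on an admissible set $D\subseteq B_2(\hat\theta,C_{S_1}/(4s_2))$, then $\mu(\Theta\setminus\good)\le\eps+\mu(\Theta\setminus D)$.
\end{enumerate}
\end{theorem}

\begin{remark}[The conjecture of~\cite{WCC26}]
Theorem 3.8 of~\cite{WCC26} assumes a Hessian bound on a ball times a cube of fixed size, and strong concavity on the slice $y=0$ of that region. The region contains $\widehat\Theta_{3\delta}$ once $n\gg d_0+\sqrt{d_1}+u^2$. Our proof of concentration uses strong concavity only on the same slice. Moreover, if~\eqref{eq:n} holds and $n\ge\Gamma d_1/d_0$, then $\delta_0\sqrt{C_{S_0}}\lesssim1+\sqrt{u/d_0}$. So for $n\gg d_0+d_1+u^2$, our radii are of no larger order than theirs. Together with Theorem~\ref{thm:main}, this proves the conjecture. Their posterior consistency assumption and their restriction $d_1\le d_0$ are not needed.
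\end{remark}

\begin{theorem}[Optimality of the sample size]\label{thm:sharp}
There is a universal constant $c>0$ with the following property. Let $d_0,d_1\ge1$ and $1\le n\le c\,(d_0+\sqrt{d_1})$. Then there is a concave function $\ell$, with a unique maximizer $(\hat x,0)$ and $\hat x\in(0,\infty)^{d_0}$, that satisfies Assumption~\ref{ass:slope} and, on all of $\Theta$, Assumption~\ref{ass:curv}, with $C_{S_0}=C_{S_1}=1$ and $s_2=12$. Yet, for the flat prior,
\[
\mu(\norm y_\infty\le1)\le2e^{-n}\,.
\]
In particular, $\mu(\good)\le2e^{-n}$ for every $\delta_0$ and every $\delta_1\le n$.
\end{theorem}

\begin{corollary}[Convergence of the Langevin diffusion]\label{cor:langevin}
In the setting of Theorem~\ref{thm:conc}(a), we have $\CLSI(\mugood)\le2/(nC_{S_0})$. The law $\mu_t$ of the Langevin diffusion for $\mu$, reflected at the boundary of $\good$, satisfies
\[
\norm{\mu_t-\mu}_{\rm TV}\le\eps+\sqrt{\tfrac12\KL(\mu_0\,\|\,\mugood)}\;e^{-nC_{S_0}t/2}\,.
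\]
If $\eps\le1/2$, the untruncated measure also satisfies $\CPI(\mu)\lesssim1/(nC_{S_0})$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main}(a) with $\gamma\le1/5$. The log-Sobolev inequality makes relative entropy decay at rate $2/\CLSI$~\cite[Chapter 5]{BGL14}, and Pinsker's inequality gives the second claim. The third follows from Lemma~\ref{lem:milman}.
\end{proof}

\section{Sampling from random low-temperature Gibbs distributions}\label{sec:random}

We now take $\ell=\ell_n$ to be random. Let $\ell^\star\deq\E\ell_n$ be maximized over $\Theta$ at $\theta^\star=(x^\star,0)$, and let
\[
\mathcal B\deq\{(x,y)\in\Theta:\ \norm{x-x^\star}_2\le r_0\,,\ \norm y_\infty\le r_1\}\,.
\]

\subsection{Assumptions}

\begin{assumption}[Negative population gradient]\label{ass:r-slope}
For all $j\in S_1$, we have $\partial_j\ell^\star(\theta^\star)\le-c_{S_1}<0$.
\end{assumption}

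\begin{assumption}[Empirical curvature]\label{ass:r-curv}
With probability at least $1-\eta$, the function $\ell_n$ satisfies Assumption~\ref{ass:curv} on $\mathcal B$ with constants $c_{S_0}$ and $s_2$. Also, $r_0+r_1\sqrt{d_1}\le c_{S_1}/(8s_2)$, which can be arranged by shrinking $\mathcal B$.
\end{assumption}

\begin{assumption}[Subexponential score]\label{ass:r-score}
The vector $\xi\deq\nabla\ell_n(\theta^\star)-\nabla\ell^\star(\theta^\star)$ satisfies $\E e^{nt\langle v,\xi\rangle}\le e^{n\sigma^2t^2}$ for all unit vectors $v$ and all $|t|\le1/\sigma$.
\end{assumption}

The last assumption holds for averages of i.i.d.\ subexponential scores, which is the setting of~\cite[Section 4]{WCC26}.

\subsection{Main result}

\begin{theorem}[Log-Sobolev inequality for the random Gibbs measure]\label{thm:random}
Adopt Assumptions~\ref{ass:r-slope}--\ref{ass:r-score}. Set $C_{S_0}\deq c_{S_0}$ and $C_{S_1}\deq c_{S_1}/2$, let the prior satisfy Assumptions~\ref{ass:prior} and~\ref{ass:lip}, and choose $\delta$ as in~\eqref{eq:radii}. There is a constant $\bar c$, depending only on $c_{S_0}$, $c_{S_1}$, $s_2$, $\sigma$ and $r_0$, such that if
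\[
n\ge\bar c\,\Bigl[d_0+\sqrt{d_1}+\frac{\log(6d_1/\eps)}{r_1}+\log^2\frac6\eps+\log\frac1\eta\Bigr]\,,
\]
then the following statements hold with probability at least $1-2\eta$.
\begin{enumerate}
\item[(a)] The function $\ell_n$ has a unique maximizer over $\mathcal B$. It has the form $\hat\theta=(\hat x,0)$ and is a local maximizer over $\Theta$.
\item[(b)] The good set around $\hat\theta$ satisfies $\CLSI(\mugood)\le2/(nc_{S_0})$.
\item[(c)] If $\mu$ is log-concave, then $\mu(\Theta\setminus\good)\le\eps$. In general, $\mu(\Theta\setminus\good)\le\eps+\mu(\Theta\setminus D)$, where $D\deq\{(x,y)\in\mathcal B:\norm{x-\hat x}_2\le r_0/2\}$.
\end{enumerate}
\end{theorem}

With $r_1$ of order $d_1^{-1/2}$, the dependence on the dimension is $d_0+\sqrt{d_1}\log(6d_1)$. By contrast,~\cite[Theorem 4.7]{WCC26} requires $n\gg d$ and retains the exponential factor of~\eqref{eq:old}.

\begin{proof}
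For every unit vector $v$ and every $s>0$, Chernoff's bound gives
\[
\PP(\langle v,\xi\rangle\ge s)\le\exp\Bigl\{-n\Bigl(\frac{s^2}{4\sigma^2}\wedge\frac{s}{2\sigma}\Bigr)\Bigr\}\,.
\]
Take a union bound over the vectors $\pm e_j$, $j\in S_1$, and over a $1/2$-net of the unit sphere of $\R^{d_0}$ with at most $5^{d_0}$ points. For large $\bar c$, with probability at least $1-\eta$,
\[
\norm{\xi_{S_1}}_\infty\le\frac{c_{S_1}}4\,,\qquad\norm{\xi_{S_0}}_2\le\frac{c_{S_0}r_0}2\,.
\]
We work on the intersection of this event with that of Assumption~\ref{ass:r-curv}.

On $\mathcal B$, we have $\partial_j\ell_n\le-c_{S_1}+c_{S_1}/4+c_{S_1}/8\le-C_{S_1}$ for every $j\in S_1$. Hence every maximizer over $\mathcal B$ has $y=0$, and strong concavity in $x$ makes it unique. Strong concavity and the first-order conditions at $\hat\theta$ and $\theta^\star$ give
\[
c_{S_0}\norm{\hat x-x^\star}_2^2\le\langle\nabla_x\ell_n(\theta^\star)-\nabla_x\ell_n(\hat\theta),\hat x-x^\star\rangle\le\langle\xi_{S_0},\hat x-x^\star\rangle\,.
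\]
So $\norm{\hat x-x^\star}_2\le r_0/2$. This proves (a) and verifies Assumptions~\ref{ass:mode} and~\ref{ass:slope}. It also shows that $D$ is admissible and contained in $B_2(\hat\theta,C_{S_1}/(4s_2))$.

For large $\bar c$, condition~\eqref{eq:n} holds, and so do $3\delta_0\sqrt{d_0/n}\le r_0/2$ and $3\delta_1/n\le r_1$. Thus $\widehat\Theta_{3\delta}\subseteq D$. Parts (b) and (c) now follow from Theorems~\ref{thm:main} and~\ref{thm:conc}.
\end{proof}

\section{Application to Bayesian inference}\label{sec:app}

We consider the Poisson linear model of emission tomography~\cite{BG14,WCC26}. The observations are independent counts $N_i\sim\mathsf{Poisson}(m_i)$, $i\in[n]$, where $m_i\deq A_i\theta^\star$ and the row vectors $A_i$ have non-negative entries. Let $S_0$ be the support of $\theta^\star$, and let $\mathcal I\deq\{i:m_i>0\}$. Up to an additive constant,
\[
\ell_n(\theta)=\frac1n\sum_{i\in\mathcal I}N_i\log(A_i\theta)-\frac1n\sum_{i=1}^nA_i\theta\,.
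\]

\begin{assumption}[Design]\label{ass:design}
Let $J\deq n^{-1}\sum_{i\in\mathcal I}A_i^\T A_i/m_i$. There are constants $a,b,s,c_{S_1}>0$ such that $J_{S_0,S_0}\succeq bI$, $\norm J_{\rm op}\le s$, $\norm{A_i}_2\le am_i$ for all $i\in\mathcal I$, and $n^{-1}\sum_{i\notin\mathcal I}A_{ij}\ge c_{S_1}$ for all $j\in S_1$.
\end{assumption}

\begin{corollary}[Poisson linear model]\label{cor:poisson}
Adopt Assumption~\ref{ass:design} and the flat prior. There is a constant $\bar c$, depending only on $a$, $b$, $s$ and $c_{S_1}$, such that if
\[
n\ge\bar c\,\Bigl[d_0+\sqrt{d_1}\log\frac{6d_1}\eps+\log^2\frac6\eps+\log\frac1\eta\Bigr]\,,
\]
then, with probability at least $1-2\eta$, the good set of Theorem~\ref{thm:random} satisfies $\mu(\good)\ge1-\eps$ and $\CLSI(\mugood)\le9/(nb)$.
\end{corollary}

The proof is in Appendix~\ref{app:poisson}. The result allows $d$ to be much larger than $n$, in which case $\nabla^2\ell_n$ is singular everywhere.

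Assumption~\ref{ass:design} can hold with universal constants in every dimension. Let $2d_0$ divide $n$, and let all entries of $\theta^\star_{S_0}$ equal one. Take half of the rows to be the indicator vector of $S_1$. Take the others to be $d_0e_{j(i)}+w_i$, where $j(i)$ cycles through $S_0$ and $w_i\ge0$ is supported on $S_1$ with $\norm{w_i}_2^2\le d_0$. Then $a=2$, $b=c_{S_1}=1/2$ and $s=1$ are valid choices.

\section{Conclusion}

The local geometry of a constrained Gibbs measure puts almost no restriction on the dimension: the log-Sobolev inequality on the good set needs only that $n$ be large compared with $\delta_1^2$. The real restriction is that the measure must stay in that set, and for log-concave measures the threshold for this is $d_0+\sqrt{d_1}$. We have not determined the optimal dependence on $\Gamma$, and we have not treated curved constraints.

\appendix
\section{Concentration on the good set}\label{app:conc}

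Set $\alpha\deq nC_{S_0}$, $\lambda\deq nC_{S_1}/2$, and
\[
\rho\deq\frac{3\sqrt{d_1}+2u}{\lambda}\,,\qquad\rho_0\deq\frac{s_2\rho}{C_{S_0}}+\frac{2\sqrt{d_0}+\sqrt{2u}}{\sqrt\alpha}=\delta_0\sqrt{\frac{d_0}n}\,.
\]
We work with the convex set
\[
Q\deq\{(x,y)\in\R^d:\ \norm{x-\hat x}_2\le\rho_0\,,\ \norm y_\infty\le\delta_1/n\,,\ \norm y_2\le\rho\}\,.
\]
It is symmetric about $\hat\theta$, and $Q\cap\Theta\subseteq\good$. The constraint on $\norm y_2$ is what avoids a factor $\log d_1$ in~\eqref{eq:n}.

\begin{lemma}[Local concentration]\label{lem:local}
Adopt Assumptions~\ref{ass:slope} and~\ref{ass:lip}. Let $D$ be an admissible set on which Assumption~\ref{ass:curv} holds, and suppose that
\begin{equation}\label{eq:small}
s_2\sup_{\theta\in D}\norm{\theta-\hat\theta}_2+\frac{L_\pi}n\le\frac{C_{S_1}}2\,.
\end{equation}
Then $\mu|_D(Q^{\mathsf c})\le\eps/2$.
\end{lemma}

\begin{proof}
We treat the two groups of coordinates in turn.

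\paragraph{Non-regular part.}
By~\eqref{eq:small}, $\partial_j\log\mu\le-\lambda$ on $D$ for $j\in S_1$. Since $D$ is admissible, the function
\[
y\mapsto\mu(x,y)\,e^{\lambda\norm y_1}\,\one_D(x,y)
\]
is non-increasing in each coordinate of $y\in[0,\infty)^{d_1}$. Let $E$ be a vector of $d_1$ independent standard exponential variables. For each fixed $x$, Lemma~\ref{lem:harris} shows that an increasing event is no more likely for $y$ under $\mu|_D$ than for $E/\lambda$. In particular,
\[
\mu|_D(\norm y_\infty>\delta_1/n)\le d_1e^{-\lambda\delta_1/n}=\eps/6\,.
\]
Next, write $E_j=\norm{Z_j}_2^2/2$ with independent standard Gaussian vectors $Z_j\in\R^2$. Then $\norm E_2=F(Z)^2/2$, where $F(Z)\deq(\sum_j\norm{Z_j}_2^4)^{1/4}$. The function $F$ is $1$-Lipschitz and $\E F\le(8d_1)^{1/4}$. By Gaussian concentration, with probability at least $1-e^{-u}$,
\[
\norm E_2\le\tfrac12\bigl((8d_1)^{1/4}+\sqrt{2u}\bigr)^2\le3\sqrt{d_1}+2u\,.
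\]
Hence $\mu|_D(\norm y_2>\rho)\le\eps/6$.

\paragraph{Regular part.}
Fix $y$ with $\norm y_2\le\rho$ whose slice of $D$ is non-empty. That slice is convex and contains $\hat x$. For a unit vector $\omega\in\R^{d_0}$, consider the radial density
\[
p(t)\deq t^{d_0-1}\,(\mu\one_D)(\hat x+t\omega,y)\,,\qquad t>0\,.
\]
Suppose that $p(t)>0$, and put $x=\hat x+t\omega$. Then $(x,0)\in D$, and $\langle\nabla_x\ell(\hat\theta),\omega\rangle\le0$ by Assumption~\ref{ass:mode}. Moving first from $\hat\theta$ to $(x,0)$ and then to $(x,y)$, we find
\[
\langle\nabla_x\ell(x,y),\omega\rangle\le-C_{S_0}t+s_2\rho\,.
\]
Along the ray, $\log\pi$ is Lipschitz with constant $L_\pi\sqrt{d_0}\le\sqrt{\alpha d_0}$. Let $t_0\deq s_2\rho/C_{S_0}+2\sqrt{d_0/\alpha}$. For almost every $t\ge t_0$ before the ray leaves $D$,
\[
(\log p)'(t)\le\frac{d_0-1}t-\alpha t+ns_2\rho+\sqrt{\alpha d_0}\le-\alpha\,(t-t_0)\,.
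\]
Therefore $p(t+s)\le e^{-\alpha s^2/2}\,p(t)$ for all $t\ge t_0$ and $s\ge0$. Take $s=\sqrt{2u/\alpha}$, so that $t_0+s=\rho_0$, and integrate over $t\ge t_0$, $\omega$ and $y$. This gives
\[
\mu|_D(\norm{x-\hat x}_2>\rho_0\,,\ \norm y_2\le\rho)\le e^{-u}=\eps/6\,.
\]
Adding the three bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conc}}

Note that $u>1$ and $\log^2d_1\le2.2\sqrt{d_1}$. By~\eqref{eq:n},
\[
\gamma^2=\frac{4\Gamma\log^2(6d_1/\eps)}n\le\frac{18\,\Gamma\,(\sqrt{d_1}+u^2)}n<\frac1{25}\,.
\]
Also, $C_{S_0}\le s_2$ gives $L_\pi/(nC_{S_1})\le\sqrt{\Gamma/n}<1/4$. So~\eqref{eq:small} holds for the set $D$ in (b), and (b) follows from Lemma~\ref{lem:local}.

For (a), let $Q_3$ be the dilate of $Q$ by the factor $3$ about $\hat\theta$. The set $D\deq Q_3\cap\Theta$ is admissible and lies in $\widehat\Theta_{3\delta}$. Its points are within distance $3(\rho_0+\rho)$ of $\hat\theta$. Using $C_{S_0}\le s_2$ again,
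\begin{align*}
\frac{3s_2(\rho_0+\rho)}{C_{S_1}}+\frac{L_\pi}{nC_{S_1}}
&\le\frac{12\,\Gamma\,(3\sqrt{d_1}+2u)}n+\sqrt{\frac\Gamma n}\,\bigl(7\sqrt{d_0}+3\sqrt{2u}\bigr)\\
&\le\frac{36}{500}+\sqrt{\frac{67}{500}}<\frac12\,.
\end{align*}
Lemma~\ref{lem:local} therefore gives $\mu(Q_3\setminus Q)\le(\eps/2)\,\mu(Q_3)$, and hence $\mu(Q_3\setminus Q)\le\eps\,\mu(Q)$. On the other hand, Lemma~\ref{lem:dilation} with $t=3$ gives
\[
\mu(Q_3\setminus Q)=\mu(Q^{\mathsf c})-\mu(Q_3^{\mathsf c})\ge\mu(Q^{\mathsf c})-\mu(Q^{\mathsf c})^2=\mu(Q)\,\mu(Q^{\mathsf c})\,.
\]
Since $\mu(Q)>0$, we conclude that $\mu(Q^{\mathsf c})\le\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

\paragraph{Construction.}
Define $\Phi\in C^2(\R)$ by $\Phi=0$ on $(-\infty,0]$ and $\Phi''(t)=12\,t(1-t)\,\one_{[0,1]}(t)$. Then $0\le\Phi'\le2$, $0\le\Phi''\le3$, and $\Phi'=2$ on $[1,\infty)$. Let $m\deq d_1-1$ and $z\deq x-\hat x$. Set $\bar y\deq m^{-1/2}\sum_{j\ge2}y_j$, with $\bar y\deq0$ if $m=0$, and define
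\[
\psi\deq\sqrt{1+\norm z_2^2}-1+\bar y\,,\qquad-\ell(x,y)\deq\frac{\norm z_2^2}2+\sum_{j=1}^{d_1}y_j+\Phi(\psi-y_1)\,.
\]
The last term is convex, because $\psi-y_1$ is convex and $\Phi$ is convex and non-decreasing. Since $\norm{\nabla(\psi-y_1)}_2^2\le3$ and $\norm{\nabla^2\psi}_{\rm op}\le1$, its Hessian has norm at most $3\cdot3+2=11$. Thus Assumption~\ref{ass:curv} holds with $C_{S_0}=1$ and $s_2=12$. The unique maximizer over $\Theta$ is $(\hat x,0)$, where $\partial_j\ell=-1$ for all $j\in S_1$.

Let $\tilde\mu\propto e^{n\ell}$ be the measure in which $z$ ranges over all of $\R^{d_0}$. As the entries of $\hat x$ tend to infinity, the law of $(z,y)$ under $\mu$ converges to $\tilde\mu$ in total variation. It therefore suffices to prove that $\tilde\mu(y_1\le1)<2e^{-n}$.

\paragraph{The variable $\psi$ is large.}
Let $H\deq d_0\vee\sqrt m$. Then $n\le3cH$, and we take $c$ small enough that $n<H$. Under a reference measure $P$, let $z\sim\mathsf N(0,I/n)$ and let $y_2,\dots,y_{d_1}$ be exponential with rate $n$, all independent. The law of these variables under $\tilde\mu$ has density $w(\psi)/\E_Pw(\psi)$ with respect to $P$, where
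\[
w(\psi)\deq n\int_0^\infty e^{-n(t+\Phi(\psi-t))}\,dt\in[e^{-2n\psi},1]\,.
\]
Since $\psi\le\norm z_2+\bar y$, Jensen's inequality gives
\[
\E_Pw(\psi)\ge\exp\{-2\sqrt{nd_0}-2\sqrt m\}\ge e^{-4H}\,.
\]
The event $\{\psi\le3\}$ forces both $\norm z_2\le4$ and $\bar y\le3$. Apply Chernoff's bound to $\norm z_2^2$ with parameter $d_0/16$ and, when $m\ge1$, to $\sum_{j\ge2}y_j$ with parameter $\sqrt m/3$:
\[
P(\norm z_2\le4)\le\Bigl(\frac{8e^2n}{d_0}\Bigr)^{d_0/2}\,,\qquad P(\bar y\le3)\le\Bigl(\frac{3en}{\sqrt m}\Bigr)^m\,.
\]
For a small universal $c$, the first bound is at most $e^{-5H}$ if $H=d_0$, and the second is at most $e^{-5H}$ if $H=\sqrt m$. Hence $\tilde\mu(\psi\le3)\le e^{-H}$.

\paragraph{The coordinate $y_1$ leaves the boundary.}
Condition on all the other coordinates and suppose that $\psi>3$. For $t\in[0,2]$ we have $\Phi'(\psi-t)=2$, so the conditional density of $y_1$ is proportional to $e^{nt}$ on $[0,2]$. The mass of $[0,1]$ is then $e^{-n}$ times the mass of $[1,2]$. It follows that $\tilde\mu(y_1\le1)\le e^{-H}+e^{-n}<2e^{-n}$. \qed

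\section{Checking the assumptions for the example}\label{app:poisson}

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
Both $\ell_n$ and $\ell^\star$ are concave. Every column of $A$ is non-zero, so the posterior is proper and log-concave. We check the assumptions of Theorem~\ref{thm:random}.

\paragraph{Assumption~\ref{ass:r-slope}.}
We have $\nabla\ell^\star(\theta^\star)=-n^{-1}\sum_{i\notin\mathcal I}A_i^\T$. This vector vanishes on $S_0$, because $m_i=0$ forces $A_{ij}=0$ for $j\in S_0$. Its entries on $S_1$ are at most $-c_{S_1}$. In particular, $\theta^\star$ maximizes $\ell^\star$ over $\Theta$.

\paragraph{Assumption~\ref{ass:r-curv}.}
If $\norm{\theta-\theta^\star}_2\le1/(2a)$, then $A_i\theta/m_i\in[1/2,3/2]$ for all $i\in\mathcal I$. Therefore
\[
\frac49\,J_n\preceq-\nabla^2\ell_n(\theta)\preceq4J_n\,,\qquad J_n\deq\frac1n\sum_{i\in\mathcal I}\frac{N_iA_i^\T A_i}{m_i^2}\,,\qquad\E J_n=J\,.
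\]
We use the matrix Chernoff bound~\cite[Theorem 1.1]{Tro12}. If $X$ is a sum of independent positive semidefinite matrices of size at most $d$ and norm at most $B$, it gives
\begin{align*}
\PP\bigl(\lambda_{\min}(X)<\tfrac12\lambda_{\min}(\E X)\bigr)&\le d\,e^{-\lambda_{\min}(\E X)/(8B)}\,,\\
\PP\bigl(\norm X_{\rm op}>2\norm{\E X}_{\rm op}\bigr)&\le d\,e^{-\norm{\E X}_{\rm op}/(3B)}\,.
\end{align*}
Each $N_i$ is a limit in total variation of sums of independent Bernoulli variables with total mean $m_i$. So these bounds apply to $J_n$ and to its $S_0$ block, with $B=a^2/n$. With probability at least $1-2d\,e^{-nb/(8a^2)}$, we obtain $(J_n)_{S_0,S_0}\succeq(b/2)\,I$ and $\norm{J_n}_{\rm op}\le2s$. For large $\bar c$, this probability is at least $1-\eta$. Thus Assumption~\ref{ass:r-curv} holds with
\[
c_{S_0}=\frac{2b}9\,,\qquad s_2=8s\,,\qquad r_0=r_1\sqrt{d_1}=\frac12\Bigl(\frac1{2a}\wedge\frac{c_{S_1}}{8s_2}\Bigr)\,.
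\]

\paragraph{Assumption~\ref{ass:r-score}.}
For a unit vector $v$, we have $n\langle v,\xi\rangle=\sum_{i\in\mathcal I}(N_i-m_i)\,z_i$, where $z_i\deq A_iv/m_i$ satisfies $|z_i|\le a$. For $|t|\le1/a$,
\[
\log\E e^{nt\langle v,\xi\rangle}=\sum_{i\in\mathcal I}m_i\,(e^{tz_i}-1-tz_i)\le t^2\sum_{i\in\mathcal I}m_iz_i^2\le nst^2\,.
\]
So we may take $\sigma=a\vee\sqrt s$, and Theorem~\ref{thm:random} gives the result.
\end{proof}

\end{document}
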